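\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dvol}{\,d\mathrm{vol}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Symmetry breaking in the Bianchi--Egnell inequality]{On symmetry breaking and the sharp constant in the Bianchi--Egnell stability inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We study the best constant $c_{BE}$ in the stability inequality for the Sobolev embedding of $\dot H^s(\R^d)$, and the functions that attain it. We prove that there is a universal $\eps_1>0$ such that no minimizer is radial, even after a conformal transformation, when $1\le d-2s\le\eps_1 d$. As $s/d\to 1/2$, minimizers lose every cylindrical symmetry with an axis of fixed dimension. We also determine the sharp constant asymptotically: if $d\to\infty$ and $2\le d-2s=o(\log d)$, then
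\[ c_{BE}=1-(1+o(1))\,(d-2s+2)\,\frac{\log d}{d}. \]
Radial functions account for only half of the correction term.
\end{abstract}

\section{Introduction and main results}

Let $0<s<\frac d2$ and $2^*=\frac{2d}{d-2s}$. We write the Sobolev inequality on $\dot H^s(\R^d)$, with its sharp constant, as
\[ \|(-\Delta)^{s/2}f\|_2^2\ge S_{d,s}\|f\|_{2^*}^2 . \]
By a theorem of Lieb \cite{Li}, the nonzero cases of equality form the manifold of \emph{bubbles}
\[ \mathcal M=\big\{x\mapsto c\,(r^2+|x-x_0|^2)^{-\frac{d-2s}2}\ :\ c\ne0,\ r>0,\ x_0\in\R^d\big\}. \]
Bianchi and Egnell \cite{BiEg} for $s=1$, and Chen, Frank and Weth \cite{ChFrWe} for general $s$, showed that
\begin{equation}\label{BE}
c_{BE}:=\inf_{f\notin\mathcal M\cup\{0\}}\mathcal E(f)>0,\qquad
\mathcal E(f):=\frac{\|(-\Delta)^{s/2}f\|_2^2-S_{d,s}\|f\|_{2^*}^2}{\dist_{\dot H^s}(f,\mathcal M)^2}.
\end{equation}

It is a long-standing problem to find $c_{BE}$ and the functions that attain it; see \cite{Fr,Ko2}. For $d\ge2$, K\"onig \cite{Ko1,Ko2} proved that
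\begin{equation}\label{thresholds}
c_{BE}<\frac{4s}{d+2s+2}\qquad\text{and}\qquad c_{BE}<2-2^{2/2^*},
\end{equation}
and deduced that \eqref{BE} has a minimizer. The first threshold comes from functions close to $\mathcal M$, the second from a pair of distant bubbles. Lower bounds of the correct order as $d\to\infty$ with $s$ fixed are due to Dolbeault, Esteban, Figalli, Frank and Loss \cite{DoEsFiFrLo} for $s=1$ and to Chen, Lu and Tang \cite{ChLuTa1,ChLuTa2} for other $s$. For $d=1$ and $s$ close to $\frac12$, Peteranderl, Wei and Wu \cite{PeWeWu} recently showed that $c_{BE}$ equals the first threshold and is not attained.

These works leave the symmetry of the minimizers open. Rearrangement does not apply, because it can bring a function closer to $\mathcal M$. On the other hand, a bubble or a pair of bubbles is always radial in suitable conformal coordinates, so one might expect the same of minimizers. We show that this is false.

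Call $f$ \emph{$k$-symmetric} if, after a conformal transformation, it depends only on $x_1,\dots,x_{k-1}$ and $|(x_k,\dots,x_d)|$. Thus $1$-symmetric means radial up to conformal transformations. Let $c_k$ be the infimum of $\mathcal E$ over $k$-symmetric functions, and set
\[ \Lambda:=\frac{d+2s+2}{d-2s+2},\qquad\text{so that}\qquad\frac{4s}{d+2s+2}=1-\frac1\Lambda . \]

\begin{theorem}\label{thm1}
Let $d-2s\ge1$. As $\Lambda\to\infty$, the following hold.
\begin{itemize}
\item[(i)] $\displaystyle\liminf\frac{\Lambda}{\log\Lambda}(1-c_{BE})\ge2$.
\item[(ii)] $\displaystyle\lim\frac{\Lambda}{\log\Lambda}(1-c_1)=1$.
\item[(iii)] $\displaystyle\limsup\frac{\Lambda}{\log\Lambda}(1-c_k)<2$ for every fixed $k$.
\end{itemize}
Consequently, for every $k\ge1$ there is $\eps_k>0$ such that no minimizer of \eqref{BE} is $k$-symmetric when $1\le d-2s\le\eps_kd$.
\end{theorem}

Our second result shows that the number $2$ in (i) is sharp.

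\begin{theorem}\label{thm2}
For every $\eps>0$ there is $C_\eps$ such that, if $d-2s\ge2$ and $\Lambda\ge C_\eps$, then
\[ 1-c_{BE}\le\frac{(2+\eps)\log\Lambda+C_\eps(d-2s)}{\Lambda}. \]
In particular, if $d\to\infty$ and $2\le d-2s=o(\log d)$, then
\[ c_{BE}=1-(1+o(1))\,(d-2s+2)\,\frac{\log d}{d}. \]
\end{theorem}

For example, let $s$ be an integer and $d=2s+2$. The first threshold in \eqref{thresholds} is then $1-\frac2d$, whereas
\[ c_1=1-(2+o(1))\frac{\log d}{d},\qquad c_{BE}=1-(4+o(1))\frac{\log d}{d}. \]

Both thresholds in \eqref{thresholds} are $1-O(1/\Lambda)$, so neither detects the logarithm. Heuristically, it arises as follows. The distance to $\mathcal M$ sees only the largest overlap of $f$ with a bubble. For large $2^*$, the norm $\|f\|_{2^*}$ also sees the logarithm of the number of essentially disjoint bubbles that nearly attain this overlap. Our test functions have a whole $(k-1)$-dimensional sphere of nearest bubbles, and they become asymptotically optimal as $k\to\infty$. They are built from spherical harmonics of degree two, as in \cite{ChFrWe,Ko1}, but with finite instead of infinitesimal amplitude.

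The proof of Theorem \ref{thm2} interpolates between the $L^{2^*}$ norm and the largest overlap. It uses the second variation argument of Frank and Lieb \cite{FrLi}, which also plays a role in \cite{PeWeWu}, and entropy dissipation along the Ornstein--Uhlenbeck flow \cite{BaGeLe}. The idea of obtaining a logarithm by integrating a covariance bound over scales is borrowed from Eldan's work on mean-field approximation \cite{El}.

The numbers $\eps_k$ come from a compactness argument and are not explicit. Our results do not decide whether minimizers are radial for $s=1$.

\section{Proof of Theorem \ref{thm1}}

We first fix notation and recall some standard facts, for which we refer to \cite{ChFrWe,Fr}. Put
\[ n=d+1,\qquad a=\tfrac d2-s,\qquad b=\tfrac d2+s,\qquad p=2^*=\tfrac da . \]
We always assume that $a\ge\frac12$ and that $\Lambda$ is large, and $o(1)$ refers to $\Lambda\to\infty$. Since $\Lambda=\frac{b+1}{a+1}$, we have
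\begin{equation}\label{Lp}
\frac p6\le\Lambda\le p,\qquad \frac\Lambda p=(1+o(1))\frac a{a+1}.
\end{equation}

Integrals and $L^q$ norms on $\Sph^d\subset\R^n$ are taken with respect to the uniform probability measure $\sigma$, and $(f,u)=\int fu$. We write $u=\sum_\ell u_\ell$ for the expansion in spherical harmonics and regard $u_\ell$ as a homogeneous harmonic polynomial. With $(a)_\ell=a(a+1)\cdots(a+\ell-1)$, let
\[ \mu_\ell=\frac{(b)_\ell}{(a)_\ell},\qquad Au=\sum_\ell\mu_\ell u_\ell,\qquad\|u\|^2=(Au,u),\qquad\|f\|_*^2=(f,A^{-1}f). \]
The kernel of $A^{-1}$ is a constant multiple of $(1-\omega\cdot\omega')^{-a}$. Stereographic projection identifies $\dot H^s(\R^d)$ with the Hilbert space $\Hs$ of norm $\|\cdot\|$, and the Sobolev inequality with $\|u\|_p\le\|u\|$. We need this inequality for all exponents.

\begin{proposition}[Lieb \cite{Li}, Beckner \cite{Be}]\label{beckner}
For $2\le q<\infty$,
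\[ \|u\|_q^2\le\sum_\ell\frac{(d-d/q)_\ell}{(d/q)_\ell}\,\|u_\ell\|_2^2 . \]
\end{proposition}

A conformal map $\Phi$ of $\Sph^d$ acts isometrically on $\Hs$ and on $L^p$ by $u\mapsto J_\Phi^{1/p}u\circ\Phi$. It acts on the dual spaces by $f\mapsto J_\Phi^{1/p'}f\circ\Phi$. The orbit of the constant $1$ consists of the functions
\[ g_\xi(\omega)=(1-|\xi|^2)^{a/2}(1-\xi\cdot\omega)^{-a},\qquad|\xi|<1, \]
which satisfy $Ag_\xi=g_\xi^{p-1}$. Let
\[ F_u(\xi)=(g_\xi^{p-1},u),\qquad m(u)=\max_\xi|F_u(\xi)| . \]
The squared distance from $u$ to the bubbles is $\|u\|^2-m(u)^2$; see \cite{DoEsFiFrLo,Ko2}. If the maximum is attained at $\xi=0$, then $u_1=0$. Thus
\[ 1-c_{BE}=\sup_u\mathcal R(u),\qquad\mathcal R(u):=\frac{\|u\|_p^2-m(u)^2}{\|u\|^2-m(u)^2}. \]
In upper bounds for $\mathcal R$ we normalize $m(u)=1$ and write $D=\|u\|^2-1>0$.

\begin{lemma}\label{local}
If $m(u)=1$ and $D\le D_0:=\frac1{256}$, then $\mathcal R(u)\le C/p$ with a universal constant $C$.
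\end{lemma}

\begin{proof}
We may assume that $u=1+r$ with $r_0=r_1=0$ and $\|r\|^2=D$. For $2\le q\le p$, the ratio of the $\ell$-th multiplier in Proposition \ref{beckner} to $\mu_\ell$ is nonincreasing in $\ell$. For $\ell=2$ it is at most $q^2/\mu_2$, and $\mu_2=(p-1)\Lambda\ge p^2/12$. Hence
\[ \|r\|_q\le\rho q/p,\qquad\rho:=4\sqrt D\le\tfrac14 . \]
In particular $\sigma(p|r|\ge j)\le\rho^j$ for $2\le j\le p$. We integrate the inequality $|1+r|^p\le1+pr+\frac12p^2r^2(1+|r|)^{p-2}$, and estimate the last term separately on the sets $\{p|r|<2\}$, $\{j\le p|r|<j+1\}$ and $\{|r|\ge1\}$. This gives
\[ \|u\|_p^p\le1+C\rho^2+\sum_{j\ge2}(j+1)^2e^{j+1}\rho^j+p^2(2\rho)^p\le1+CD . \qedhere \]
\end{proof}

Now fix $k$. For the rest of this section, constants may depend on $k$. On the sphere, a $k$-symmetric function becomes, after a conformal transformation, a function $u(\omega)=U(\bar\omega)$ of $\bar\omega=(\omega_1,\dots,\omega_k)$. We define its \emph{profile} on $\Omega=\{z\in\R^k:|z|^2<a\}$ by
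\[ \varphi(z)=\beta(z)\,U(z/\sqrt a),\qquad\beta(z)=(1-|z|^2/a)^{a/2}. \]
We view $\Omega$ as the Klein model of hyperbolic space of curvature $-1/a$, with volume element $d\mathrm{vol}=(1-|z|^2/a)^{-(k+1)/2}dz$. The subgroup $O(k,1)$ of conformal maps preserves this class of functions. It acts on profiles by composition with the isometries of $\Omega$, which are transitive.

\begin{lemma}\label{profile}
Let $u=U(\bar\omega)\in\Hs$ have profile $\varphi$, and let $p$ be large.
\begin{itemize}
\item[(a)] $\|u\|_p^p$ is comparable to $p^{k/2}\int_\Omega|\varphi|^p\dvol$.
\item[(b)] $|\varphi(z)-F_u(z/\sqrt a)|\le C\|u\|/p$ on $\Omega$.
\item[(c)] $\|\varphi\|_{L^{12k}(\mathrm{vol})}\le C\|u\|$. Moreover, for each $j$ and $p\ge p(j,k)$, we have $\|\varphi\|_{C^j(|z|\le1/2)}\le C_j\|u\|$.
\item[(d)] Suppose that, along a sequence with $p\to\infty$, we have $a\to a_\infty\in[\frac12,\infty]$, $\|u\|^2\to1+D_\infty$ and $\varphi\to\varphi_\infty$ on $\{|z|\le\frac12\}$. Then $\varphi_\infty=\beta h$, where $h=\sum_\alpha h_\alpha z^\alpha$ is analytic near $0$ and
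\begin{equation}\label{norm}
\sum_\alpha\frac{a^{|\alpha|}}{(a)_{|\alpha|}}\,\alpha!\,h_\alpha^2\le1+D_\infty .
\end{equation}
Here $a=a_\infty$, and for $a_\infty=\infty$ all expressions are understood as limits.
\end{itemize}
\end{lemma}

\begin{proof}
The density of $\bar\omega$ is $c\,(1-|\bar\omega|^2)^{(d-k-1)/2}$, with $c$ comparable to $d^{k/2}$. This gives (a).

We have $\varphi(z)=(\delta_z,u)$, where $\delta_z$ is $\beta(z)$ times the uniform probability measure on $\{\bar\omega=z/\sqrt a\}$. The inner product of $\delta_z$ and $\delta_{z'}$ in $\Hs^*$ is
\[ K(z,z')=\frac1{I(d)}\int_{\Sph^{d-k}}(X-y_1)^{-a}d\sigma(y),\qquad
X=\frac{1-z\cdot z'/a}{\sqrt{(1-|z|^2/a)(1-|z'|^2/a)}}\ge1, \]
where
\[ I(\nu)=\int_{\Sph^\nu}(1-y_1)^{-a}d\sigma(y)=\frac{\Gamma(\frac\nu2-a)\,\Gamma(\frac{\nu+1}2)}{\Gamma(\frac{\nu-a}2)\,\Gamma(\frac{\nu-a+1}2)}. \]
Thus $\log I$ is a mixed second difference of $\log\Gamma$ with steps $\frac a2$ and $\frac{a+1}2$. Its derivative on $[d-k,d]$ is therefore $O(a(a+1)/d^2)$, and
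\[ \|\delta_0-\sigma\|_*^2=\frac{I(d-k)}{I(d)}-1=O(p^{-2}). \]
This proves (b) at $z=0$, and conformal invariance gives it at every $z$.

Expanding in powers of $y_1/X$ shows that $K\le X^{-a}I(d-k)/I(d)\le2X^{-a}$. Also
\[ \int_\Omega X(0,z)^{-6ka}\dvol\le\int_\Omega(1-|z|^2/a)^a\,dz\le\pi^{k/2}. \]
For $\chi\in C_c(\Omega)$ and $q=12k$, Young's inequality now gives
\[ \Big|\int\chi\varphi\dvol\Big|^2\le\|u\|^2\iint\chi(z)K(z,z')\chi(z')\dvol\dvol\le C\|u\|^2\|\chi\|_{q'}^2, \]
which is the first bound in (c).

Next we write
\[ K=\frac{I(d-k)}{I(d)}\ \E\Big(1+\frac{X-1}{1-T}\Big)^{-a}, \]
where $\frac{1-T}2$ has the beta distribution with parameters $\frac{d-k}2-a$ and $\frac{d-k}2$. As $p\to\infty$, we have $T\to0$ in probability, and each fixed negative moment of $1-T$ stays bounded. Hence each derivative of $K$ with respect to the variable $a(X-1)\ge0$ is bounded for large $p$. This variable is smooth in $|z|,|z'|\le\frac12$, uniformly in $a\ge\frac12$. So the derivatives of $z\mapsto\delta_z\in\Hs^*$ are bounded there, which completes (c).

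The same formula shows that $K$ converges to
\[ X^{-a}=\beta(z)\beta(z')\sum_\alpha\frac{(a)_{|\alpha|}}{a^{|\alpha|}\alpha!}\,z^\alpha z'^\alpha,\qquad a=a_\infty . \]
The inequalities $|\sum_ic_i\varphi(z_i)|^2\le\|u\|^2\sum_{i,j}c_ic_jK(z_i,z_j)$ pass to the limit. They say that $\varphi_\infty$ lies in the reproducing kernel Hilbert space of $X^{-a}$, with squared norm at most $1+D_\infty$. This is (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: test functions.} For fixed $k$ and $\theta\in[1,2]$, let
\[ u=1+\frac{\theta a}2\Big(|\bar\omega|^2-\frac kn\Big). \]
The bracket is a spherical harmonic of degree two, with squared $L^2$ norm $\frac{2k(n-k)}{n^2(n+2)}$. By \eqref{Lp},
\[ \|u\|^2-1=(1+o(1))\,\frac{\theta^2k\Lambda}{2p}. \]
The function $t\mapsto(1-|\xi|t)^{-b}$ has nonnegative Taylor coefficients. By the Funk--Hecke formula, $F_u(\xi)$ is therefore a combination of $1$ and $|\bar\xi|^2/|\xi|^2-k/n$ with nonnegative coefficients depending only on $|\xi|$. Since $n\ge2k$, it follows that $m(u)$ is attained at some $\xi\in\R^k$. The profile of $u$ is $\varphi^0+O(1/p)$, where $\varphi^0=(1+\frac\theta2|z|^2)\beta(z)$. Lemma \ref{profile}(b) gives
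\[ m(u)=\max\varphi^0+O(1/p). \]
As $m(u)\ge F_u(0)=1$, the inequality $e^x-1\ge x$ yields
\begin{equation}\label{test}
\mathcal R(u)\ge\frac{4+o(1)}{\theta^2k\Lambda}\,\log\frac{\|u\|_p^p}{m(u)^p},
\end{equation}
provided that the logarithm is positive.

Let $\theta>1$ and $k\ge2$. Then $\varphi^0$ is maximal on the sphere $|z|^2=\frac{\theta-1}\theta\frac{2a}{a+2}$. This value of $|z|^2$ is bounded away from zero and is at most $\min\{1,\frac a2\}$. Hence $\varphi\ge m(u)-C/p$ on a shell of thickness $p^{-1/2}$. By Lemma \ref{profile}(a), $\|u\|_p^p\ge c\,p^{(k-1)/2}m(u)^p$, and so
\[ \mathcal R(u)\ge\Big(\frac{2(k-1)}{\theta^2k}-o(1)\Big)\frac{\log\Lambda}\Lambda . \]
Since $k$ and $\theta>1$ are arbitrary, (i) follows.

If $k=\theta=1$, then $\max\varphi^0=1$ and $\varphi^0\ge1-Cz^4$ near $0$. Hence $\|u\|_p^p\ge c\,p^{1/4}m(u)^p$, and \eqref{test} gives the lower bound in (ii).

\emph{Step 2: localization.} Consider a sequence of functions $u=U(\bar\omega)$ with $m(u)=1$ and $\Lambda\to\infty$, such that
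\[ \frac{\Lambda}{\log\Lambda}\,\mathcal R(u)\to\mathcal L\in(0,\infty]. \]
We must show that $\mathcal L<2$, and that $\mathcal L\le1$ if $k=1$. We pass to subsequences freely.

By Lemma \ref{local}, $D\ge D_0$. By Lemma \ref{profile}(b), $|\varphi|\le M:=1+C\|u\|/p$, where we may take $C\ge1$. Parts (a) and (c) give, with $q=12k$,
\[ Z:=\|u\|_p^p\le Cp^{k/2}M^{p-q}\|u\|^q\le CM^pp^{k/2}\min\{\|u\|,p\}^q . \]
Since $M^2\le1+C\|u\|^2/p$, it follows that
\[ \|u\|_p^2-1\le(1+o(1))\frac{k\log p}p+\frac{C(1+D)}p . \]
As $\mathcal L>0$, this forces $D$ to be bounded. We may thus assume that $a\to a_\infty$ and $D\frac{a+1}a\to\mathcal D\in(0,\infty)$. By \eqref{Lp},
\begin{equation}\label{limit}
\mathcal L=\frac2{\mathcal D}\,\lim\frac{\log Z}{\log p}.
\end{equation}

The set $\{|\varphi|<\frac12\}$ contributes at most $Cp^{k/2}2^{q-p}=o(1)$ to $Z$. By Lemma \ref{profile}(c) and transitivity, $\varphi$ is uniformly Lipschitz on hyperbolic space and bounded in $L^q$. So $\{|\varphi|\ge\frac12\}$ can be covered by $O((\log p)^k)$ balls of radius $1/\log p$. Moving the ball with the largest contribution to the origin, we obtain
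\begin{equation}\label{ball}
Z\le p^{k/2+o(1)}\int_{|z|<1/\log p}|\varphi|^p\,dz .
\end{equation}
By Lemma \ref{profile}, $\varphi$ converges near $0$, with all derivatives, to a function $\varphi_\infty=\beta h$ with $|\varphi_\infty|\le1$. Since $Z\to\infty$, \eqref{ball} implies $|h(0)|=1$. We may assume $h(0)=1$.

\emph{Step 3: flat directions.} Let $P=M-\varphi\ge0$. Then $P\to P_\infty=1-\beta h$, and $|\varphi|^p\le Ce^{-pP}$ on the ball in \eqref{ball}. As $P_\infty\ge0$ vanishes at the origin, we have $\nabla h(0)=0$ and $\nabla^2P_\infty(0)=\mathrm{Id}-H\ge0$, where $H=\nabla^2h(0)$.

Let $j=\dim\ker(\mathrm{Id}-H)$ and write $z=(y,y')$, with $y\in\R^j$ in this kernel. The terms of degree two in \eqref{norm} add up to $\frac a{a+1}\cdot\frac12\operatorname{tr}H^2$. Therefore
\begin{equation}\label{cost}
\mathcal D\ge\frac j2,\quad\text{with equality only if }h=1+\tfrac12|y|^2 .
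\end{equation}
On a fixed neighborhood of the origin, $P$ is uniformly convex in $y'$. By the implicit function theorem, $\tilde P(y)=\min_{y'}P(y,y')\ge0$ converges near $0$, with all derivatives, to $\tilde P_\infty(y)=\min_{y'}P_\infty(y,y')$. Integrating over $y'$ in \eqref{ball} gives
\[ Z\le p^{j/2+o(1)}\int_{|y|<1/\log p}e^{-p\tilde P(y)}\,dy . \]
By \eqref{limit}, $\mathcal L\le j/\mathcal D$. In particular $j\ge1$.

Suppose in addition that $\partial_{y_1}^{2r}\tilde P_\infty(0)\ne0$ for some $r\ge1$. The one-dimensional sublevel set estimate \cite{CaChWr} shows that, on each line in direction $y_1$ and near $0$, the set $\{\tilde P\le\tau\}$ has length at most $C\tau^{1/(2r)}$. The last integral is then at most $Cp^{-1/(2r)}$, and
\begin{equation}\label{gain}
\mathcal L\le\frac{j-1/r}{\mathcal D}.
\end{equation}

\emph{Step 4: conclusion.} If $\mathcal D>j/2$, then $\mathcal L<2$. If $\mathcal D=j/2$, then \eqref{cost} gives
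\[ \tilde P_\infty(y)=P_\infty(y,0)=\Big(\frac18+\frac1{4a_\infty}\Big)|y|^4+O(|y|^6), \]
and \eqref{gain} with $r=2$ again gives $\mathcal L<2$. This proves (iii).

Now let $k=1$, so that $j=1$. With $a=a_\infty$, the $z^{2i}$ term of the Taylor series of $1/\beta$ contributes
\[ e_i=\frac{(\frac a2)_i\,(\frac12)_i}{i!\,(\frac{a+1}2)_i} \]
to the left side of \eqref{norm}. We have $e_1=\frac a{2(a+1)}$ and
\[ \frac{e_{i+1}}{e_i}=\frac{(a+2i)(2i+1)}{(a+2i+1)(2i+2)}\ge\frac i{i+1}, \]
so $e_i\ge e_1/i$. In particular $\sum e_i=\infty$ and $h\ne1/\beta$. Hence the nonnegative analytic function $P_\infty=\beta\,(1/\beta-h)$ vanishes at $0$ to a finite even order $2r\ge4$. The Taylor series of $h$ and $1/\beta$ agree below this order, and so
\[ \mathcal D\ge\frac12\sum_{i=1}^{r-1}\frac1i\ge1-\frac1r . \]
By \eqref{gain}, $\mathcal L\le1$. This completes (ii).

Finally, (i) and (iii) show that $c_{BE}<c_k$ once $\Lambda$ exceeds a number depending only on $k$. If $1\le d-2s\le\eps_kd$, then $\Lambda\ge p/6\ge1/(3\eps_k)$. The last assertion of the theorem follows.
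\end{proof}

\section{Proof of Theorem \ref{thm2}}

In this section $a\ge1$, and $c$, $C$ denote positive universal constants. We fix $u$ with $m(u)=1$. By Lemma \ref{local} we may assume that $D\ge D_0$.

For $0<\lambda<1$ we consider the regularized norm
\[ \Theta(\lambda)=\sup_{w\in\Hs}\big(\|u+\lambda w\|_p^2-\lambda\|w\|^2\big),\qquad\Psi(\lambda)=(1-\lambda)\Theta(\lambda). \]
Clearly $\Theta\ge\|u\|_p^2$. We shall show that $\Psi$ is close to $m(u)^2=1$ when $\lambda$ is a small constant, and that $-\Psi'(\lambda)$ is essentially at most $2D/(\Lambda\lambda)$.

\begin{lemma}\label{interp}
The supremum is attained at some $w$. Put
\begin{gather*}
V=\|u+\lambda w\|_p,\qquad v=\frac{u+\lambda w}V,\qquad f=|v|^{p-2}v,\\
\kappa=\|f\|_*\le1,\qquad N=(f,u).
\end{gather*}
Then $\|v\|\le\|u\|+1$ and
\begin{equation}\label{basic}
1\le\Psi(\lambda)\le N^2,\qquad 1\le N\le V\le\frac N{1-\lambda}.
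\end{equation}
The function $\Psi$ is locally Lipschitz, and $-\Psi'(\lambda)=V^2(1-\kappa^2)$ almost everywhere. Moreover, with $\gamma=\frac1{(p-1)\lambda}$, every $\phi\in\Hs$ satisfies
\begin{gather}
\|v+\phi\|_p^2\le1+2(f,\phi)+\lambda^{-1}\|\phi\|^2,\label{global}\\
\int|v|^{p-2}\big(\phi-(f,\phi)v\big)^2=\int|v|^{p-2}\phi^2-(f,\phi)^2\le\gamma\|\phi\|^2 .\label{variance}
\end{gather}
\end{lemma}

\begin{proof}
Since $\lambda<1$, a maximizing sequence $w_i$ is bounded. We may assume that it converges to some $w$ weakly and almost everywhere. The Brezis--Lieb lemma \cite{BrLi} and the Sobolev inequality give
\[ \|u+\lambda w_i\|_p^2\le\|u+\lambda w\|_p^2+\lambda^2\|w_i-w\|^2+o_{i\to\infty}(1). \]
As $\lambda^2<\lambda$, the limit $w$ is a maximizer.

Choose $\xi$ with $F_u(\xi)=\pm1$. The competitor $\pm g_\xi/(1-\lambda)$ shows that $\Psi\ge1$. The Euler--Lagrange equation is $Aw=Vf$. It implies $\|w\|=V\kappa$ and
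\[ N=V(1-\lambda\kappa^2),\qquad\Theta=V^2(1-\lambda\kappa^2)=\frac{N^2}{1-\lambda\kappa^2}. \]
This proves \eqref{basic} and the bound on $\|v\|$.

As a supremum of convex functions of $\lambda$, the function $\Theta$ is convex. Wherever it is differentiable, $\Theta'=2V(f,w)-\|w\|^2=V^2\kappa^2$, which gives the formula for $\Psi'$. Comparing $w$ with $w+V\phi/\lambda$ yields \eqref{global}. The second order term of \eqref{global} reads
\[ (p-1)\int|v|^{p-2}\phi^2-(p-2)(f,\phi)^2\le\lambda^{-1}\|\phi\|^2, \]
and this implies \eqref{variance}.
\end{proof}

We may apply a conformal transformation or a change of sign to $u,w,v,f$ simultaneously. This does not affect $V,\kappa,N$ or $m(u)$.

If $Y$ is a homogeneous harmonic polynomial of degree $\ell\ge1$, then $\int|\nabla Y|^2=\ell(2\ell+d-1)\int Y^2$, where $\nabla$ is the gradient in $\R^n$. Hence
\begin{equation}\label{grad}
\sum_{i=1}^n\|\partial_iY\|^2=\ell(a+\ell-1)\,\frac{2\ell+d-1}{b+\ell-1}\,\|Y\|^2 .
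\end{equation}
The fraction is always at most $3$. It is $1+o(1)$ if $\ell=o(d)$.

The next lemma is a quantitative form of the argument of Frank and Lieb \cite{FrLi}.

\begin{lemma}\label{crude}
After a conformal transformation and a change of sign, we have $f_0\ge0$, $f_1=0$ and
\[ \eta:=\|f-f_0\|_*\le\sqrt{3a\gamma}. \]
\end{lemma}

\begin{proof}
By Hersch's lemma (see \cite{FrLi}), we can first arrange that $\int|v|^p\omega=0$. Let $\phi$ be a polynomial with mean zero on the sphere. Then $\phi=\sum_i\omega_iQ_i$ with $Q_i=\sum_\ell\partial_i\phi_\ell/\ell$, and \eqref{grad} gives $\sum_i\|Q_i\|^2\le3a\|\phi\|^2$. By the Cauchy--Schwarz inequality and \eqref{variance},
\[ (f,\phi)=\sum_i\int|v|^{p-2}\,v\omega_i\,\big(Q_i-(f,Q_i)v\big)\le\sqrt{3a\gamma}\,\|\phi\| . \]
So the distance from $A^{-1}f$ to the bubbles is at most $\sqrt{3a\gamma}$. A second conformal transformation makes a nearest bubble constant.
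\end{proof}

We keep this normalization and set
\[ \delta=1-f_0\ge0,\qquad t=\frac D{\Lambda\lambda}. \]
Note that $\gamma$ is comparable to $1/(\Lambda\lambda)$, and that $1+D\le CD$. We have $|u_0|\le1$ and $\|u-u_0\|^2=1+D-u_0^2$. Therefore
\begin{equation}\label{N}
1\le N\le f_0|u_0|+\eta\|u-u_0\|,\qquad\eta\|u-u_0\|\le C\sqrt{at}.
\end{equation}
The main point is to improve the bound $\sqrt{at}$ to $t$, with the sharp constant.

\begin{proposition}\label{key}
For every small $\eps>0$ there is $t_0\in(0,\eps)$ with the following property. If $\Lambda$ is large enough depending on $\eps$, and if $\lambda\le\eps^2$ and $at\le t_0$, then
\[ \delta\le(1+C\eps)\,t,\qquad N\le1+Ct . \]
\end{proposition}

\begin{proof}
We decrease $t_0$ and increase $\Lambda$, depending only on $\eps$, whenever necessary. By \eqref{N}, both $\delta$ and $1-u_0^2$ are at most $C\sqrt{t_0}$. So we may assume that
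\begin{equation}\label{start}
\delta\le\frac\eps8,\qquad\|u-u_0\|\le(1+\eps)\sqrt D,\qquad\delta\le(1+\eps)\,\eta\sqrt D .
\end{equation}
We put $\gamma'=\gamma+\eta^2\le4a\gamma\le1$. Our task is to bound $\eta$ in terms of $\delta$.

\emph{Step 1: truncation.} Let $B=\{v<0\}\cup\{v>1+\eps\}$ and $\psi=v-1$. Then $(f,\psi)=\delta$, and $\|\psi\|^2\le(\|u\|+2)^2\le C_1D$ with a universal $C_1$. On $B$ we have $\psi/v\ge\eps/2$. For $0<\rho\le1$, inequality \eqref{global} with $\phi=\rho\psi$ gives
\[ e^{p\rho\eps/4}\int_B|v|^p\le\|v+\rho\psi\|_p^p\le\exp\Big(p\rho\delta+\frac{p\rho^2C_1D}{2\lambda}\Big). \]
The choice $\rho=\eps\lambda/(8C_1D)$ yields
\[ \int_B|v|^p\le e^{-c\eps^2/t}\le t^3 . \]
Let $h=f\,1_{B^c}$. Then $h\ge0$, $\|h\|_{p'}\le1$ and $h\le(1+\eps)|v|^{p-2}$. H\"older's inequality gives $\|f-h\|_1\le t^{3/p'}\le t^2$, so that
\begin{equation}\label{mass}
1-\int h\le\delta+t^2 .
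\end{equation}
If $\phi$ has mean zero, then $\int|v|^{p-2}\phi^2\le\gamma'\|\phi\|^2$ by \eqref{variance}. For such $\phi$ we conclude that
\begin{equation}\label{trunc}
(f-h,\phi)^2\le t^3\gamma'\|\phi\|^2\le\gamma t^2\|\phi\|^2,\qquad\int h\phi^2\le(1+\eps)\gamma'\|\phi\|^2 .
\end{equation}
For general $\phi$, splitting off the mean gives
\begin{equation}\label{trunc2}
\int h\phi^2\le2\phi_0^2+C\gamma'\|\phi\|^2 .
\end{equation}

\emph{Step 2: high degrees.} Let $L=\lfloor\Lambda^{1/5}\rfloor$ and $q=p/16$. Since $h\le(1+\eps)^p$ and $\int h\le1$, we have $\|h\|_{q'}\le(1+\eps)^{16}$. If $\phi$ contains only degrees $\ell>L$, then Proposition \ref{beckner} and $a\ge1$ give
\[ \frac{\|\phi\|_q^2}{\|\phi\|^2}\le\prod_{i=0}^{L-1}\frac{a+i}{16a+i}\le\prod_{i=0}^{L-1}\frac{1+i}{16+i}\le CL^{-15}. \]
Hence
\begin{equation}\label{high}
\Big\|\sum_{\ell>L}h_\ell\Big\|_*^2\le C\Lambda^{-3}.
\end{equation}

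\emph{Step 3: low degrees.} Let $\phi=\sum_{\ell=2}^L\phi_\ell$ with $\|\phi\|=1$. We bound $(h,\phi)$ by the entropy of $h$. With $m_0=\int h$, Jensen's inequality gives
\begin{equation}\label{ent}
\Ent(h):=\int h\log\frac h{m_0}\le p\,m_0\log\frac{\|h\|_{p'}}{m_0}\le p\,(1-m_0).
\end{equation}

Let $G$ be a centered Gaussian vector in $\R^n$ with covariance $n^{-1}\mathrm{Id}$, and let $(P_\tau)$ be the Ornstein--Uhlenbeck semigroup with generator $n^{-1}\Delta-y\cdot\nabla$. We extend $h$ to $\R^n$ by $\tilde h(y)=h(y/|y|)$ and put $\tilde h_\tau=P_\tau\tilde h$. The Gaussian entropy of $\tilde h$ equals $\Ent(h)$. By the entropy dissipation identity \cite{BaGeLe},
\begin{equation}\label{debruijn}
\frac1n\int_0^\infty\mathcal I_\tau\,d\tau\le\Ent(h),\qquad\mathcal I_\tau:=\E\,\frac{|\nabla\tilde h_\tau(G)|^2}{\tilde h_\tau(G)} .
\end{equation}
Consider the polynomial vector field
\[ Q=\sum_{\ell=2}^L\frac{\nabla\phi_\ell}{\ell\,\E|G|^\ell}. \]
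It is divergence free, and its components are harmonic. Using $y\cdot\nabla\phi_\ell=\ell\phi_\ell$ and $P_\tau\phi_\ell=e^{-\ell\tau}\phi_\ell$, and then integrating by parts, we find
\[ e^{-\tau}(h,\phi)=\E\big[\tilde h_\tau(G)\,G\cdot Q(e^\tau G)\big]=\frac1n\,\E\big[\nabla\tilde h_\tau(G)\cdot Q(e^\tau G)\big]. \]
Consequently
\begin{equation}\label{CS}
e^{-2\tau}(h,\phi)^2\le n^{-2}\,\mathcal I_\tau S_\tau,\qquad S_\tau:=\E\big[\tilde h_\tau(G)\,|Q(e^\tau G)|^2\big].
\end{equation}
Let $G'$ be an independent copy of $G$. By Mehler's formula,
\begin{equation}\label{S}
\begin{split}
S_\tau&=\E\Big[\tilde h(G)\,\big|Q\big(G+\sqrt{e^{2\tau}-1}\,G'\big)\big|^2\Big]\\
&=\sum_{j\ge0}\frac{(e^{2\tau}-1)^j}{j!\,n^j}\,\E\big[\tilde h(G)\,|\nabla^jQ(G)|^2\big].
\end{split}
\end{equation}
The second equality holds because the terms of the Taylor expansion in $G'$ are homogeneous harmonic polynomials, and hence are orthogonal.

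We estimate \eqref{S} for $e^{2\tau}\le1/\eps$. To do so, we condition on $|G|$ and apply \eqref{trunc} or \eqref{trunc2} to the components of $\omega\mapsto\nabla^jQ(|G|\omega)$. Let $M_j$ be the expected sum of the squared $\Hs$ norms of these components. For $2\le\ell\le L$ we have $1\le\E|G|^\ell$ and $\E|G|^{2\ell}\le e^{L^2/n}=1+o(1)$. Since $a\ge1$, we also have $\frac{a+\ell-1}\ell\le\frac{a+1}2$. Finally, $a/n\le1/\Lambda$. Thus \eqref{grad} gives
\[ M_0\le(1+o(1))\frac{a+1}2,\qquad\frac{M_j}{n^j}\le Ca\Big(\frac{6L^2}\Lambda\Big)^j,\qquad\frac{|\nabla Q(0)|^2}n\le\frac{Ca}\Lambda . \]
The components of $Q$ have mean zero on spheres. So the term $j=0$ in \eqref{S} is at most $(1+\eps)\gamma'M_0$. By \eqref{trunc2}, the term $j=1$ and the sum of the terms $j\ge2$ are bounded, respectively, by
\[ \frac{Ca}{\eps\Lambda}\,(1+\gamma'L^2)\qquad\text{and}\qquad Ca\Big(\frac{L^2}{\eps\Lambda}\Big)^2 . \]
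Since $L^4=o(\Lambda)$ and $1/\Lambda\le C\lambda\gamma\le C\eps^2\gamma$, both are at most $C\eps a\gamma'$. Altogether,
\[ S_\tau\le(1+C\eps)\,\gamma'\,\frac{a+1}2 . \]

We now integrate \eqref{CS} over $0\le\tau\le\frac12\log\frac1\eps$ and use \eqref{debruijn}, \eqref{ent} and \eqref{mass}. This gives
\[ (h,\phi)^2\le(1+C\eps)\,\frac{(a+1)p}n\,(\gamma+\eta^2)(\delta+t^2). \]
Here $\frac{(a+1)p}n\le2$ and $\frac{(a+1)p}n\gamma=\frac{1+o(1)}{\Lambda\lambda}$. Hence
\begin{equation}\label{low}
\Big\|\sum_{\ell=2}^Lh_\ell\Big\|_*^2\le(1+C\eps)\Big(\frac1{\Lambda\lambda}+2\eta^2\Big)(\delta+t^2).
\end{equation}

\emph{Step 4: conclusion.} Since $f_1=0$, we can combine \eqref{trunc}, \eqref{high} and \eqref{low} to obtain
\[ \eta^2\le(1+C\eps)\Big(\frac1{\Lambda\lambda}+2\eta^2\Big)(\delta+t^2)+\frac C\eps\big(\Lambda^{-3}+\gamma t^2\big). \]
We may assume that $t\le\eps^2$, and then $\delta+t^2\le\eps$. Also $\frac t{\Lambda\lambda}\ge D_0\Lambda^{-2}$, so $\Lambda^{-3}\le\frac{\eps^2t}{\Lambda\lambda}$ for large $\Lambda$. It follows that
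\[ \eta^2\le(1+C\eps)\,\frac{\delta+\eps t}{\Lambda\lambda}. \]
Put $X=\eta\sqrt D/t$. By \eqref{start}, $\delta\le(1+\eps)Xt$. The last inequality therefore implies $X^2\le(1+C\eps)(X+\eps)$, that is, $X\le1+C\eps$. This gives the bound on $\delta$. The bound on $N$ follows from \eqref{N} and \eqref{start}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix a small $\eps$, let $t_0$ be as in Proposition \ref{key}, and set
\[ \lambda_0=\frac{aD}{t_0\Lambda},\qquad\lambda_1=\eps^2 . \]
Suppose first that $\lambda_0\ge\lambda_1$. Then \eqref{basic} and \eqref{N}, with $\lambda=\frac12$, give
\[ \|u\|_p^2\le\Theta(\tfrac12)\le2N^2\le C\Big(1+\frac{aD}\Lambda\Big)\le C_\eps\frac{aD}\Lambda, \]
so $\mathcal R(u)\le C_\eps a/\Lambda$.

Now suppose that $\lambda_0<\lambda_1$. Proposition \ref{key} applies to every $\lambda\in[\lambda_0,\lambda_1]$. On this interval \eqref{basic} gives $V\le1+C\eps$ and $\Psi\le N^2\le1+\frac{CD}{\Lambda\lambda}\le C$. Since $\kappa\ge f_0=1-\delta$, Lemma \ref{interp} yields
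\[ -\Psi'(\lambda)\le2V^2\delta\le(2+C\eps)\frac D{\Lambda\lambda} \]
almost everywhere. Therefore
\begin{align*}
\|u\|_p^2\le\frac{\Psi(\lambda_0)}{1-\lambda_0}
&\le C\lambda_0+\Psi(\lambda_1)+(2+C\eps)\frac D\Lambda\log\frac{\lambda_1}{\lambda_0}\\
&\le1+\frac D\Lambda\big((2+C\eps)\log\Lambda+C_\eps a\big),
\end{align*}
where we used that $\lambda_1/\lambda_0\le\Lambda$ for small $\eps$. Together with Lemma \ref{local}, this bounds $\mathcal R(u)$ for every $u$. After renaming $\eps$, we obtain the first assertion.

If $d-2s=o(\log d)$, then $\Lambda=(1+o(1))\frac{2d}{d-2s+2}$ and $\log\Lambda=(1+o(1))\log d$. The second assertion now follows from the first one and Theorem \ref{thm1}(i).
\end{proof}

\end{document}
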